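# Thermal stabilization of ultradilute quantum droplets in their own vapor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-temperature phase diagram of a three-dimensional Bose-Bose mixture near mean-field collapse, to leading order in a controlled dilute expansion and for arbitrary masses and intra-species couplings. We obtain the asymptotically exact temperature above which no liquid exists at zero pressure. For equal masses and couplings it is $k_BT_{\rm th}=0.01867\,\delta^2\hbar^2/(ma^2)$, where $\delta=|a_{12}|/a-1$. This threshold does not end the liquid phase. The liquid coexists with a nearly saturated normal vapor throughout the dilute regime, which reaches temperatures higher by a factor of order $\delta^{-2}$. Along the coexistence line its density and surface tension increase strictly with temperature. Thermal fluctuations also bind a liquid for small $\delta\le0$, where the ground state is a gas, and they remove the critical atom number at leading order. For equal masses we give the equation of state and the coexistence condition in closed form.

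## I. Introduction

A warm liquid is in equilibrium with its vapor rather than with empty space. In cold helium the distinction hardly matters. The binding energy per atom is far above the temperature, the vapor pressure is exponentially small, and the condition $P=0$ describes a droplet well.

The energy scales are different in the liquid predicted by Petrov [1], in which the Lee-Huang-Yang (LHY) energy [2] arrests the collapse of a binary Bose mixture. This liquid has been observed in homonuclear [3,4] and heteronuclear [5] mixtures. Let $g_1,g_2>0$ be the intra-species couplings, and write the inter-species coupling as

$$g_{12}=-(1+\delta)\sqrt{g_1g_2},\qquad |\delta|\ll1 .\tag{1}$$

The ground state is self-bound for $\delta>0$. In units of $\hbar^2/(ma^2)$, with $a$ the intra-species scattering length, its interaction energy $gn$ is of order $\delta^2$. Its binding energy per atom is only of order $\delta^3$.

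Wang, Hu and Liu [6] studied the symmetric mixture within a pairing theory. They found that the solution of $P=0$ disappears at

$$k_BT_{\rm th}\simeq0.0222\,(1+a/a_{12})^2\,\hbar^2/(ma^2),\tag{2}$$

and concluded that heating dilutes the droplet and then destroys it. In the same theory the critical atom number grows with temperature [7]. Other thresholds were obtained from the free energy of linear phonons [8,9] and from the translational entropy of droplet fragments [10].

At the temperature (2), however, the thermal energy exceeds the binding energy by a factor $1/\delta$, so the vapor cannot be ignored. Path-integral Monte Carlo simulations by Spada, Pilati and Giorgini [11], at $\delta=0.1$ and $0.2$, indeed found liquid-vapor coexistence far above Eq. (2). These authors pointed out that no well-founded analytic theory of the degenerate liquid was available, because the Bogoliubov sound velocity is imaginary. Analytic phase diagrams exist for a different model, a single species stabilized by three-body repulsion [12].

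In this work we supply such a theory for the mixture in the dilute limit. Our results are the following.

1. We obtain the exact leading coefficient of the zero-pressure threshold for equal masses, Eq. (29), and two-sided bounds for any masses, Eq. (22).
2. A unique liquid coexists with the vapor at every temperature in the dilute regime, Eq. (17). This holds for either sign of $\delta$.
3. Heating makes the coexisting liquid denser and raises its surface tension, Eqs. (19) and (35).
4. In the vapor, droplets far below Petrov's critical atom number are bound, Eq. (36).

The mechanism has known relatives. Expanding about a flat direction of the classical potential is the method of Refs. [13], and the cubic term we find is the one behind fluctuation-induced first-order transitions [14]. Thermal fluctuations are known to favor high densities in dipolar gases [15] and demixing in repulsive mixtures [16]. Our free energy is derived by perturbative power counting, not by mathematically rigorous many-body bounds. Its consequences in Sec. II B involve no further approximation.

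Section II develops the theory for a general mixture. Section III solves it for equal masses, Sec. IV treats the surface and finite droplets, and Sec. V concludes.

## II. Bogoliubov theory at finite temperature

We set $\hbar=k_B=1$. The couplings are $g_i=4\pi a_i/m_i$ and $g_{12}=2\pi a_{12}/m_r$, where $m_r$ is the reduced mass, and the usual two-body counterterms are understood. The potential ranges are at most of order $a_i$, and recombination is ignored. In the coherent-state path integral, the grand-canonical energy density is $\mathscr H_0+\mathscr H_1$, with

$$\mathscr H_0=\sum_i\frac{|\nabla\phi_i|^2}{2m_i}+\frac{h^2}{2},\qquad h=\sqrt{g_1}|\phi_1|^2-\sqrt{g_2}|\phi_2|^2,\tag{3}$$

$$\mathscr H_1=-\sum_i\mu_i|\phi_i|^2-\delta\sqrt{g_1g_2}\,|\phi_1|^2|\phi_2|^2 .\tag{4}$$

We write $\varepsilon_i=k^2/2m_i$, $\lambda_i=(2\pi/m_iT)^{1/2}$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. Species indices are dropped in order-of-magnitude estimates.

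### A. Expansion about the collapse point

The energy $\mathscr H_0$ is non-negative and vanishes on a valley of uniform states,

$$|\phi_i|^2=\rho/\sqrt{g_i},\qquad\rho\ge0 .\tag{5}$$

We expand about this valley in the limit

$$\eta\equiv a_1/\lambda_1\to0\quad\text{at fixed}\quad\frac{m_2}{m_1},\ \ \frac{a_2}{a_1},\ \ \frac{\delta}{\eta},\ \ \frac{\mu_i}{\eta T}.\tag{6}$$

The temperature (2) corresponds to a finite value of $\delta/\eta$. Much higher temperatures correspond to $\delta/\eta\to0$, which is a regular point of the expansion.

Measure lengths in units of $\lambda_1$, imaginary time in units of $1/T$, and fields in units of $(T/g_1)^{1/2}$. Since $T\lambda_1^3/g_1=1/(2\eta)$, the action becomes $\mathcal S_0/\eta+\mathcal S_1$. Here $\mathcal S_1$ comes from $\mathscr H_1$, and neither part depends on $\eta$. A diagram with $L$ loops and $j$ insertions of $\mathcal S_1$ therefore contributes to the grand potential per volume, $\Omega/\mathcal V$, at order $\eta^{L+j-1}T/\lambda^3$.

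The term $L=j=0$ vanishes on the valley. The leading order consists of $(L,j)=(0,1)$ and $(1,0)$:

$$\frac{\Omega}{\mathcal V}=-\rho\sum_i\frac{\mu_i}{\sqrt{g_i}}-\delta\rho^2+W(\rho,T).\tag{7}$$

The function $W$ is the Bogoliubov free energy of $\mathscr H_0$. Linearizing about Eq. (5), the squared quasiparticle energies $E_\pm^2$ are the eigenvalues of

$$\mathbf M=\begin{pmatrix}\varepsilon_1^2&0\\0&\varepsilon_2^2\end{pmatrix}+\rho\,\mathbf c\mathbf c^{T},\qquad\mathbf c=\begin{pmatrix}g_1^{1/4}\sqrt{2\varepsilon_1}\\-g_2^{1/4}\sqrt{2\varepsilon_2}\end{pmatrix}.\tag{8}$$

Both branches are real and gapless. We have

$$W=B\rho^{5/2}+W_T,\qquad W_T=T\int_{\mathbf k}\sum_\pm\ln\left(1-e^{-E_\pm/T}\right).\tag{9}$$

The first term is Petrov's LHY energy [1]. With $u_i=\sqrt{g_i}\,\rho$,

$$B\rho^{5/2}=\frac12\int_{\mathbf k}\Big[E_++E_--\sum_i(\varepsilon_i+u_i)+\frac{m_1u_1^2+m_2u_2^2+4m_ru_1u_2}{k^2}\Big]>0 .$$

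At $\rho=0$, with primes denoting $\partial/\partial\rho$,

$$-W(0)=P_{\rm sat}\equiv\zeta(\tfrac52)\sum_i\frac{T}{\lambda_i^3},\qquad W'(0)=\sum_i\sqrt{g_i}\,\bar n_i,\qquad\bar n_i=\frac{\zeta(3/2)}{\lambda_i^3}.\tag{10}$$

We measure the chemical potentials from their Hartree-Fock values at saturation, $\tilde\mu_1=\mu_1-2g_1\bar n_1+\sqrt{g_1g_2}\,\bar n_2$, and likewise for $\tilde\mu_2$. With $\nu=\sum_i\tilde\mu_i/\sqrt{g_i}$, Eq. (7) becomes

$$\frac{\Omega}{\mathcal V}=-P_{\rm sat}-\nu\rho+U(\rho),\qquad U=-\delta\rho^2+W(\rho)-W(0)-\rho W'(0).\tag{11}$$

A minimum at $\rho>0$ is the liquid. It has $\nu=U'$, densities $n_i=(\rho/\sqrt{g_i})[1+O(\eta)]$, and pressure

$$P=P_{\rm sat}+\rho U'-U=-\delta\rho^2+\rho W'-W .\tag{12}$$

We now check that the omitted terms are small.

*Short wavelengths.* Diagrams with $L+j=2$ are of relative order $\eta$. They include the small displacement of the minimum away from the valley. Effective-range and three-body terms enter at the same order, the latter with the known two-loop logarithm [17]. The relative error is thus $O(\eta\ln\eta)$.

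*Long wavelengths in the liquid.* Only the zero Matsubara frequency can cause infrared singularities. In that sector $h$ has a correlation length of order $\lambda$, so it can be integrated out together with the nonzero frequencies. The two phases then enter only through gradients. The field $\rho$ has the potential (11) and the gradient energy $K(\nabla\sqrt\rho)^2$, which give it a correlation length $\xi$:

$$K=\sum_i\frac{1}{2m_i\sqrt{g_i}},\qquad\xi^{-2}=\frac{2\rho U''}{K}=O\!\left(\frac{\eta}{\lambda^2}\right).\tag{13}$$

Its fluctuations add $-T/(12\pi\xi^3)$ to Eq. (11). This is of relative order $\eta^{3/2}$, and each further loop of these long-wavelength fields costs another factor $\eta^{3/2}$.

The length $\xi$ is real at a minimum. The imaginary Bogoliubov velocity arises only if one keeps the first term of $U''=-2\delta+W''$ and drops the second, which is of the same order. This point is known at $T=0$ [8,18].

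*The vapor.* We take both $\tilde\mu_i$ negative and of order $\eta T$. The state $\phi_i=0$ is then a locally stable normal gas, with correlation lengths of order $\lambda/\sqrt\eta$. These are much shorter than the Ginzburg length $\lambda^2/a=\lambda/\eta$, so perturbation theory holds, with parameter $\sqrt\eta$. The vapor pressure is $P_{\rm sat}[1+O(\eta)]$, as given by Eq. (11) at $\rho=0$. We do not treat imbalances large enough to condense one species in the vapor, a situation studied at $T=0$ in Ref. [19].

### B. Bulk properties of the liquid

Two properties of $W$ fix the phase diagram.

The first follows because $\rho$ enters Eq. (8) through a matrix of rank one. For $\omega_l=2\pi lT$,

$$\det(\omega_l^2+\mathbf M)=(1+\rho\chi)\prod_i(\omega_l^2+\varepsilon_i^2),\qquad\chi=\sum_i\frac{2\sqrt{g_i}\,\varepsilon_i}{\omega_l^2+\varepsilon_i^2}>0 .$$

Up to counterterms at most quadratic in $\rho$, $W$ equals $\frac T2\sum_l\int_{\mathbf k}\ln\det(\omega_l^2+\mathbf M)$. Three derivatives remove the counterterms and leave a convergent expression,

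$$U'''=W'''=T\sum_l\int_{\mathbf k}\left(\frac{\chi}{1+\rho\chi}\right)^3>0 .\tag{14}$$

For $l=0$ we have $\chi=4\alpha/k^2$, where $\alpha=\sum_im_i\sqrt{g_i}$, and this term equals $T\alpha^{3/2}/(4\pi\rho^{3/2})$. The other terms are bounded by their values at $\rho=0$, which are proportional to $|l|^{-3/2}$ and hence summable. Integrating three times with $U(0)=U'(0)=0$ gives

$$U=-\frac{2T}{3\pi}(\alpha\rho)^{3/2}+O(\rho^2),\qquad\rho\to0 .\tag{15}$$

This thermal attraction dominates the mean-field term at low density, whatever the sign of $\delta$.

The second property concerns the entropy density,

$$s=-\partial_TW=\int_{\mathbf k}\sum_\pm\theta(E_\pm/T),\qquad\theta(x)=\frac{x}{e^x-1}-\ln(1-e^{-x}).$$

The derivative $\theta'(x)=-x/[4\sinh^2(x/2)]$ is negative and increasing, so $\theta$ is decreasing and strictly convex. The same is true of $-\ln(1-e^{-x})$. Both functions keep these properties after the substitution $x=\sqrt z/T$, because the square root is increasing and concave.

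If a function $F$ is decreasing and strictly convex, then so is ${\rm Tr}\,F(\mathbf M)$ as a function of the symmetric matrix $\mathbf M$ [20]. Our $\mathbf M$ is linear and increasing in $\rho$. Hence *both $s$ and $-W_T$ are positive, decreasing and strictly convex in $\rho$.*

**Coexistence.** Consider

$$G(\rho)\equiv\frac{\partial}{\partial\rho}\frac U\rho=\frac{P-P_{\rm sat}}{\rho^2}=\int_0^1dt\;t\,U''(t\rho).\tag{16}$$

By Eq. (14), $G$ is strictly increasing. For $T>0$ it tends to $-\infty$ as $\rho\to0$, by Eq. (15). It is positive at large $\rho$, because $W_T$ is bounded and so $U/\rho\simeq B\rho^{3/2}$ grows without limit. Thus $G$ has exactly one zero $\rho_L$, which is the global minimum of $U/\rho$. Since $U/\rho$ starts from zero, this minimum is negative:

$$P(\rho_L,T)=P_{\rm sat}(T),\qquad\nu_c\equiv U(\rho_L)/\rho_L<0 .\tag{17}$$

For $\nu<\nu_c$ the vapor minimizes Eq. (11). At $\nu=\nu_c$ the minimum jumps to $\rho_L$. This liquid is mechanically stable: $U''$ is increasing and its weighted mean (16) vanishes, so $U''(\rho_L)>0$.

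Because $\nu_c<0$, the line $\nu=\nu_c$ contains a segment on which both $\tilde\mu_i$ are negative. There the coexisting vapor is normal, as assumed above. Both phases are perturbative and their potentials cross with different slopes, so higher orders shift the transition without removing it.

The argument places no condition on $\delta/\eta$. *A first-order transition between a normal vapor and a condensed liquid therefore exists throughout the regime (6), for either sign of $\delta$.* For $\delta\le0$ the liquid is bound by thermal fluctuations alone, since $U>0$ at $T=0$.

**Temperature dependence.** From Eq. (11),

$$\partial_T\frac U\rho=-D(\rho),\qquad D(\rho)=\frac{s(\rho)-s(0)}{\rho}-s'(0).\tag{18}$$

Strict convexity of $s$ gives $D>0$ and $D'>0$. Differentiating $G(\rho_L)=0$ and Eq. (17), we obtain

$$\frac{d\rho_L}{dT}=\frac{D'(\rho_L)}{G'(\rho_L)}>0,\qquad\frac{d\nu_c}{dT}=-D(\rho_L)<0 .\tag{19}$$

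Heating makes the liquid denser and binds it more strongly relative to the saturated vapor. The reason is that a condensate stiffens one branch and so costs entropy. This cost per volume saturates at high density, which favors collecting the condensate in a small region.

**Zero pressure.** Now let $\delta>0$, and write Eq. (12) as

$$P=-\delta\rho^2+\tfrac32B\rho^{5/2}+P_T,\qquad P_T=\rho W_T'-W_T .\tag{20}$$

At $T=0$ the pressure vanishes at $\rho_{\rm eq}=(2\delta/3B)^2$. Its minimum is $-\Pi$, where $\Pi=\frac{256}{3125}\,\delta\rho_{\rm eq}^2$.

The thermal pressure starts from $P_T(0)=P_{\rm sat}$ and decreases, because $P_T'=\rho W_T''$. As $\rho\to\infty$, $E_+$ diverges. The eigenvalue $E_-^2$ increases to the expectation value of ${\rm diag}(\varepsilon_1^2,\varepsilon_2^2)$ in the unit vector orthogonal to $\mathbf c$. This gives $E_-\to k^2/2m_*$, where

$$m_*^2=m_1m_2\,\frac{m_2\sqrt{g_1}+m_1\sqrt{g_2}}{m_1\sqrt{g_1}+m_2\sqrt{g_2}} .$$

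In the same limit $\rho W_T'\to0$, since $W_T$ is increasing, bounded and concave. Therefore

$$P_*<P_T<P_{\rm sat},\qquad P_*=\zeta(\tfrac52)\,T\,(m_*T/2\pi)^{3/2}.\tag{21}$$

Since $P'=\rho U''$ changes sign once, $P$ has a single minimum. That minimum rises strictly with temperature, because $\partial_TP=s-\rho s'>0$. There is thus a unique threshold $T_{\rm th}$ at which the zero-pressure liquid disappears. Equation (21) gives $P_*<\Pi<P_{\rm sat}$ at this temperature, that is,

$$\frac{\Theta}{(m_1^{3/2}+m_2^{3/2})^{2/5}}<T_{\rm th}<\frac{\Theta}{m_*^{3/5}},\qquad\Theta=\left[\frac{(2\pi)^{3/2}\,\Pi}{\zeta(5/2)}\right]^{2/5}.\tag{22}$$

The zero-pressure liquid has a lower pressure than the vapor at the same chemical potentials, so it is metastable. The threshold is the point where its spinodal crosses $P=0$. The equilibrium state has no singularity there.

## III. Homonuclear droplets

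Let $m_1=m_2=m$, with arbitrary $a_1$ and $a_2$, and define

$$u=u_1+u_2=\sqrt{g_1g_2}\;n,\qquad\bar a=\frac{(\sqrt{a_1}+\sqrt{a_2})^2}{4},\qquad y=\frac{u}{2\pi T},\qquad\kappa=\frac{3\delta\lambda}{16\bar a},\tag{23}$$

where $n=n_1+n_2$. The two branches are $E_-=\varepsilon$ and $E_+=\sqrt{\varepsilon(\varepsilon+2u)}$, and the LHY energy is $8m^{3/2}u^{5/2}/(15\pi^2)$.

We use the pressure unit $\mathcal P=8\pi^2T/(3\lambda^3)$. In this unit the mean-field term is $-\kappa y^2$ and the LHY term is $\frac{16}5y^{5/2}$. The free branch contributes $-b$, with $b=3\zeta(5/2)/(8\pi^2)=0.050970$.

### A. Equation of state

We factorize $\omega_l^2+E_+^2=(\varepsilon+z_+)(\varepsilon+z_-)$, where $z_++z_-=2u$ and $z_+z_-=\omega_l^2$. Then

$$z_+^{3/2}+z_-^{3/2}=(2u-|\omega_l|)\sqrt{2(u+|\omega_l|)} .$$

Apart from terms constant or linear in $z$, $\int_{\mathbf k}\ln(\varepsilon+z)=-(2mz)^{3/2}/6\pi$. The frequency $\omega_l$ therefore contributes $(y+|l|)^{3/2}-3y(y+|l|)^{1/2}$ to $w=W/\mathcal P$. Summing the third derivatives, as in Eq. (14), determines $w$ up to a quadratic polynomial:

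$$w(y)=-2y^{3/2}+2\zeta(-\tfrac32,1+y)-6y\,\zeta(-\tfrac12,1+y)-b .\tag{24}$$

Here $\zeta(p,x)$ is the Hurwitz zeta function. Its large-$y$ expansion is

$$\zeta(p,1+y)=\frac{y^{1-p}}{p-1}-\frac{y^{-p}}{2}+\frac{p\,y^{-p-1}}{12}+O(y^{-p-3}).$$

With it, the right side of Eq. (24) becomes $\frac{16}5y^{5/2}-b+O(y^{-3/2})$. This is exactly the limit required by Eq. (9), so the undetermined polynomial vanishes. As a check, $2\zeta(-3/2)=-b$ gives $w(0)=-2b$, in agreement with Eq. (10).

The pressure (12) is

$$P/\mathcal P=2b+y^2\,[Q(y)-\kappa],\qquad Q=\frac{y\,dw/dy-w-2b}{y^2}.\tag{25}$$

For $y<1$, Taylor expansion of the zeta functions gives

$$Q(y)=-\frac1{\sqrt y}-\sum_{j\ge2}\frac{3(j-1)(2j-1)}{j}\binom{1/2}{j-1}\zeta(j-\tfrac32)\,y^{j-2},\tag{26}$$

that is,

$$Q=-y^{-1/2}+3.28580+3.26547y-1.32053y^2+0.95068y^3-0.79309y^4+0.70283y^5-\cdots.\tag{27}$$

From the linear term onward the series alternates with decreasing terms. Each truncation error is thus bounded by the first omitted term. The constants below follow from summing this series.

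### B. Threshold temperature and coexistence line

The condition $P=0$ reads $\kappa=R(y)\equiv Q(y)+2b/y^2$. At $y=0.34$ the series gives $R=3.43947$, $dR/dy=-0.059$ and $d^2R/dy^2=33$. A solution therefore exists only for

$$\kappa\ge\kappa_{\rm th}=\min_yR=3.4394,\qquad y_{\rm th}=0.3418 .\tag{28}$$

Restoring units,

$$\boxed{\,k_BT_{\rm th}=\frac{9\pi}{128\,\kappa_{\rm th}^2}\frac{\hbar^2\delta^2}{m\bar a^2}=0.01867\,\frac{\hbar^2\delta^2}{m\bar a^2}\,}\tag{29}$$

with relative error $O(\delta\ln\delta)$. The bounds (22) place the coefficient between $0.0164$ and $0.0218$. In terms of the ground-state density, $n/n_{\rm eq}=(24/5\kappa)^2y$, which equals $0.666$ at the threshold.

The length $\xi$ diverges at the threshold, so the estimate following Eq. (13) needs one more check. At a relative distance $\Delta$ from the spinodal density, the barrier in Eq. (11) is of order $\Delta^3T/\lambda^3$. The fluctuation term is of order $(\eta\Delta)^{3/2}T/\lambda^3$. The two become comparable only for $\Delta\sim\eta$, or $1-T/T_{\rm th}\sim\eta^2$, which lies within the stated error.

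The coefficient in Eq. (29) is 16% below that of Eq. (2). At this order the pairing theory replaces $E_-=\varepsilon$ by the gapped branch $\varepsilon+u$. The mixture, however, has two broken $U(1)$ symmetries and hence two gapless branches. A linear phonon spectrum [8,9] describes the soft branch only for $k\xi\ll1$, whereas thermal momenta near $T_{\rm th}$ have $k\xi\sim\delta^{-1/2}$.

The coexistence condition $P=P_{\rm sat}=2b\,\mathcal P$ takes the form

$$\boxed{\,Q\!\left(\frac{\sqrt{g_1g_2}\,n_L}{2\pi k_BT}\right)=\frac{3\delta\lambda}{16\bar a}\,}\tag{30}$$

Its solution is unique, because $Q$ increases from $-\infty$ to $+\infty$. Table I lists some values.

**Table I.** Points on the coexistence line. The last three rows have $\delta\le0$ and no liquid ground state.

| $y_L$ | $\kappa$ | $T/T_{\rm th}$ | $n_L/n_{\rm eq}$ |
|---|---|---|---|
| 0.549 | 3.439 | 1 | 1.07 |
| 0.34 | 2.558 | 1.81 | 1.20 |
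| 0.2 | 1.657 | 4.31 | 1.68 |
| 0.1 | 0.438 | 61.7 | 12.0 |
| 0.07986 | 0 | – | – |
| 0.05 | −1.026 | – | – |
| 0.02 | −3.720 | – | – |

Three limits of Eq. (30), taken after $\eta\to0$, are simple. Using $Q\simeq\frac{24}5\sqrt y-b/y^2$ at large $y$ and $u_{\rm eq}=25\pi^2\delta^2/(4096\,m\bar a^2)$, we find

$$u_L\simeq\begin{cases}u_{\rm eq}\left[1+2.10\,(T/u_{\rm eq})^{5/2}\right],&\kappa\gg1,\\[2pt]0.502\,T\,(1+0.496\,\kappa),&|\kappa|\ll1,\\[2pt]\dfrac{256}{9}\dfrac{m\bar a^2T^2}{\delta^2},&\kappa\ll-1 .\end{cases}\tag{31}$$

The zero-pressure branch obeys the first line with the sign of the correction reversed. At low temperature the liquid has one free branch pressing outward, while the vapor has two pressing inward. Including the vapor thus turns thermal expansion into an equal contraction.

### C. Quantum and thermal depletions

For this check we take $a_1=a_2=a$. The quantum depletion comes from the upper branch and has the single-component form $n_{\rm qd}=(mu)^{3/2}/3\pi^2$.

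The free branch has thermal depletion $\bar n$. The upper branch contributes $\int_{\mathbf k}f_B(E_+)(\varepsilon+u)/E_+$, where $f_B$ is the Bose function. Since $(\varepsilon+u)\,d\varepsilon=E_+dE_+$ and $\varepsilon<E_+$, this is smaller than $\bar n$. Hence

$$\frac{n_{\rm qd}}{n}=\frac83\sqrt y\,\frac a\lambda,\qquad\frac{n_{\rm th}}{n}<\frac{2\bar n}{n}=\frac{2\zeta(3/2)}{\pi y}\frac a\lambda .\tag{32}$$

For the zero-pressure liquid at $T_{\rm th}$, these expressions equal $0.085\,\delta$ and $0.27\,\delta$.

On the coexistence line with $\delta\ge0$ we have $y\ge0.07986$, so $n_{\rm th}/n<21\,a/\lambda$. This bound is independent of $\delta$, and it reaches unity at $T\simeq0.014/(ma^2)$. The coexistence line can end only where the expansion fails. Its endpoint temperature therefore stays finite as $\delta\to0$, although $T_{\rm th}$ vanishes as $\delta^2$.

This accounts for a feature of the simulations of Ref. [11]. They locate the endpoint at $ma^2T=0.0138(8)$ for $\delta=0.2$ and at $0.0113(9)$ for $\delta=0.1$, whereas a $\delta^2$ law would give a ratio of four. Both values lie where our estimate signals breakdown, so the present theory does not compute the endpoint itself.

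The simulations also find the coexisting vapor slightly below its condensation density, as Eq. (17) requires. At $\kappa=0$ and $\tilde\mu_1=\tilde\mu_2$, that equation gives $\tilde\mu=-2.45\,(a/\lambda)T$. The Bose-gas density near saturation is then

$$\frac{n_{\rm vap}}{2\bar n}\simeq1-\frac{2}{\zeta(3/2)}\sqrt{\frac{\pi|\tilde\mu|}{T}}=1-2.12\sqrt{a/\lambda},$$

with corrections of order $a/\lambda$.

## IV. Droplets of finite size

We return to arbitrary masses. The density varies on the scale $\xi$, while $W$ is generated by wavelengths of order $\lambda\ll\xi$. Gradient corrections to $W$ are thus of relative order $\eta$. The far tail $\rho\lesssim\eta\rho_L$, where this separation of scales fails, also contributes at relative order $\eta$. To leading order, the free energy of a profile relative to the saturated vapor is

$$\mathcal F=\int d\mathbf x\left[K(\nabla\sqrt\rho)^2+U(\rho)\right].\tag{33}$$

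A flat interface at coexistence has the first integral $K(d\sqrt\rho/dx)^2=U-\nu_c\rho$. Its surface tension is

$$\sigma=\sqrt K\int_0^{\rho_L}d\rho\,\sqrt{U/\rho-\nu_c}\,.\tag{34}$$

By Eqs. (18) and (19), the temperature derivative of the radicand is $D(\rho_L)-D(\rho)$, which is positive for $\rho<\rho_L$. The integrand vanishes at the upper limit, so

$$d\sigma/dT>0 .\tag{35}$$

This is opposite to the behavior of ordinary liquids. At $\delta=0$, scaling gives $\sigma\propto T\xi/\lambda^3\propto T^{7/4}$.

At $T=0$ a droplet has $\mathcal F<0$ only above a critical atom number of order $n\xi^3\sim\delta^{-5/2}$ [1]. At $T>0$, take $\rho=\mathcal N\ell^{-3}f(r/\ell)$, with $f$ a normalized Gaussian. The atom number is $N=\mathcal N\sum_ig_i^{-1/2}$. Equation (15) gives

$$\mathcal F=c_1\frac{K\mathcal N}{\ell^2}-c_2\frac{T(\alpha\mathcal N)^{3/2}}{\ell^{3/2}}+O(\ell^{-3}),\tag{36}$$

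with positive constants $c_1$ and $c_2$. For every $N$ this is negative at large $\ell$. The functional (33) therefore has no critical atom number at any $T>0$.

The local description requires $\alpha\rho\ell^2\gg1$. Balancing the first two terms of Eq. (36) gives $\alpha\rho\ell^2\sim(\eta^2N)^2$, so the conclusion applies for $N\gg(\lambda/a)^2$. Near $T_{\rm th}$ this means $N\gg\delta^{-2}$, which is parametrically below the zero-temperature critical number.

Binding here is relative to leaving the same atoms in the saturated vapor. As for any liquid, a finite droplet at fixed chemical potential is a critical nucleus, and a stable one requires a closed container. In vacuum the droplet evaporates and cools, a kinetic problem that we do not treat.

## V. Conclusions

We have derived the leading-order thermodynamics of a three-dimensional Bose-Bose mixture near collapse, without a pairing assumption and without imaginary modes. The zero-pressure threshold is given by Eq. (29) for equal masses and is bounded by Eq. (22) in general. It marks only the end of a metastable branch. In equilibrium with its vapor the liquid survives throughout the dilute regime, its density and surface tension grow on heating, and it exists even where the ground state is a gas.

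The corrections of relative order $\eta\ln\eta$ have not been computed. They can be appreciable at $\delta\sim0.1$, as they are at $T=0$ [8]. The endpoint of the coexistence line lies beyond the expansion, and we have not addressed one dimension [6,21].

The thermally bound liquid offers the most direct test. Take the mass of $^{39}$K, $a=50$ Bohr radii, $\delta=0$ and $T=500$ nK, so that $a/\lambda=0.007$. Equation (31) then predicts $n_L\simeq6\times10^{14}\,{\rm cm}^{-3}$, about seven times the density of the saturated vapor. In a box trap, this density should rise linearly with temperature.
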